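# The rank one Paley–Wiener criterion by counting codimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbrich and Palmirotta gave a criterion that identifies the Paley–Wiener space of a semisimple group of real rank one. They used it to make Delorme's intertwining conditions explicit for $SL(2,\mathbb R)^d$ and $SL(2,\mathbb C)$. We prove the criterion by comparing two finite codimensions. The proof uses no earlier Paley–Wiener theorem for the group, no theory of minimal $K$-types and no classification of admissible representations. We also derive the explicit conditions directly.

## 1. Statement and background

### Notation

Let $G=KAN$ be a connected semisimple Lie group with finite centre and real rank one. Put $M=Z_K(A)$ and fix $w\in N_K(A)\setminus M$. Write $A=\{a_t\}$, with indivisible positive root $a_t\mapsto e^t$. Scale the metric on $G/K$ so that $a_tK$ has unit speed. For $r>0$, let $C_r^\infty$ be the space of smooth functions on $G$ supported in $K\{a_t:|t|\le r\}K$.

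For $\sigma\in\widehat M$, with highest weight $\Lambda_\sigma$, let $H^\sigma$ be the space of smooth maps $v:K\to E_\sigma$ with $v(km)=\sigma(m)^{-1}v(k)$. The principal series $\pi_{\sigma,\lambda}$ acts by left translation on the extensions $v(ka_tn)=e^{-(\lambda+\rho)t}v(k)$. The Casimir element $\Omega$ acts by $\lambda^2+c_\sigma$, where $c_\sigma=O(1+|\Lambda_\sigma|^2)$. The Knapp–Stein operator is
$$J(\lambda):H^\sigma\to H^{w\sigma},\qquad J(\lambda)v(g)=\int_Nv(gnw)\,dn .$$
For each discrete series representation $\pi\in\widehat G_d$, fix an embedding $i_\pi$ of its smooth vectors as a closed submodule of some $\pi_{\sigma_\pi,\lambda_\pi}$.

Let $PW_r^+$ be the space of families $\phi(\sigma,\lambda)\in\operatorname{End}H^\sigma$, entire in $\lambda$, with the following properties.

- $J(\lambda)\phi(\sigma,\lambda)=\phi(w\sigma,-\lambda)J(\lambda)$.
- $\phi(\sigma_\pi,\lambda_\pi)$ preserves the image of $i_\pi$. It therefore induces an operator $\phi(\pi)$.
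- For all $j\in\mathbb N$ and $Y_1,Y_2\in U(\mathfrak k)$, the following seminorms are finite, where $\|\cdot\|$ is the Hilbert space operator norm:

$$\sup_{\sigma,\lambda}\,(1+|\Lambda_\sigma|+|\lambda|)^je^{-r|\operatorname{Re}\lambda|}\,\|Y_1\phi(\sigma,\lambda)Y_2\|,\tag{G1}$$
$$\sup_{\pi}\,(1+|\pi(\Omega)|)^j\,\|Y_1\phi(\pi)Y_2\|.\tag{G2}$$

A *jet module* is a finite direct sum of spaces $H^\sigma\otimes\mathbb C[\lambda]/(\lambda-\nu)^j$, on which $g$ acts by $\pi_{\sigma,\lambda}(g)$ and $\phi$ by $\phi(\sigma,\lambda)$. The Paley–Wiener space $PW_r$ is the closed subspace of $PW_r^+$ defined by Delorme's condition:

**(D)** $\phi$ preserves every closed $G$-invariant subspace of every jet module.

Condition (D) implies the first two properties above. The Fourier transform $\mathcal Ff=(\pi_{\sigma,\lambda}(f))$ maps $C_r^\infty$ continuously into $PW_r$. This easy direction follows by differentiating $f$ and using $\|\pi_{\sigma,\lambda}(a_t)\|\le e^{|t\operatorname{Re}\lambda|}$.

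### The theorem

Let $|\cdot|$ be any real function on $\widehat M\sqcup\widehat G_d$ with $|w\sigma|=|\sigma|$. For $\operatorname{Re}\nu>0$, let $m(\sigma,\nu)\in\mathbb N_0$ be, as in [OP], the largest order of vanishing at $\nu$ of $J(\lambda)v_\lambda$, over holomorphic $H^\sigma$-valued germs with $v_\nu\ne0$.

**Theorem 1.** *The map $\mathcal F:C_r^\infty\to PW_r$ is a topological isomorphism. Moreover, let $\mathcal A\subset PW_r^+$ be a closed $K\times K$-invariant subspace that contains $\mathcal F(C_r^\infty)$ and has the following property.*

**(V)** *Let $\phi\in\mathcal A$ and $\sigma\in\widehat M$. Suppose that $\phi(\sigma',\cdot)=0$ whenever $|\sigma'|>|\sigma|$, and $\phi(\pi)=0$ whenever $|\pi|>|\sigma|$. Then for $\operatorname{Re}\nu>0$, $m=m(\sigma,\nu)$ and every holomorphic germ $v_\lambda$ at $\nu$,*
$$J(\lambda)v_\lambda=O((\lambda-\nu)^m)\ \Longrightarrow\ \phi(\sigma,\lambda)v_\lambda=O((\lambda-\nu)^m).$$

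*Then $\mathcal A=PW_r$.*

When $|\cdot|$ is the length of a minimal $K$-type, (V) is condition (D.b) of [OP], and this is [OP, Theorem 3].

For the growth condition, [OP] refers both to [De], which includes the discrete series, and to [OP2], whose arXiv version imposes only (G1). Our proof gives $\mathcal A=PW_r$ under either convention. Surjectivity of $\mathcal F$ is false without (G2); see the remark ending §5.

### Previous proofs and what is new

The Paley–Wiener theorem for $K$-finite functions is due to Campoli [Ca] in rank one and to Arthur [Ar] in general. Delorme [De] proved it with intertwining conditions and removed $K$-finiteness. Van den Ban and Souaifi [BSo] compared the two formulations.

The only proof of the criterion that I know is the one in [OP]. It quotes Delorme's theorem and his Proposition 1, and repeats his induction on lengths of minimal $K$-types. That machinery rests on Vogan's theory of minimal $K$-types and the Langlands and Vogan classifications. Bradd's later reworking of it for rapidly decreasing functions [Br] uses the same tools.

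The new idea is that no inductive construction of functions is needed. After fixing finitely many $K$-types, we show:

1. Leading asymptotics bound the number of relations among matrix coefficients by the number of conditions that make $\phi J^{-1}$ holomorphic in the right half-plane (§3).
2. Finitely many of these relations cut out the Fourier image (§4).
3. Property (V) imposes at least as many conditions on $\mathcal A$ (§5).

The count does not depend on the ordering, which is why $|\cdot|$ can be arbitrary. It also proves the rank one Paley–Wiener theorem along the way.

### Classical facts used

From analysis we use the Paley–Wiener theorem on $\mathbb R$, elliptic regularity, and unit propagation speed for the wave equation. From representation theory we use three facts.

**(F1)** On each $K$-isotypic component, $J(\lambda)$ is meromorphic, and holomorphic for $\operatorname{Re}\lambda>0$. It intertwines $\pi_{\sigma,\lambda}$ with $\pi_{w\sigma,-\lambda}$. It has a meromorphic inverse with no poles on $i\mathbb R$; indeed, on that line $(J^*J)^{-1}$ is a constant multiple of the Plancherel density. See [KS] and [Wal, Ch. 10].

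**(F2)** (Harish-Chandra's expansion.) For $K$-finite $u,v\in H^\sigma$ there are meromorphic functions $C_\pm$ such that, as $t\to+\infty$,
$$e^{\rho t}\langle\pi_{\sigma,\lambda}(a_t)v,u\rangle=e^{\lambda t}C_+(\lambda)+e^{-\lambda t}C_-(\lambda)+O(e^{(|\operatorname{Re}\lambda|-1)t}).$$
This holds locally uniformly for $\lambda$ outside a closed discrete set. See [War, Thm. 9.1.5.1] or [BSc, Thms. 9.1 and 11.1].

**(F3)** A $K$-type occurs in only finitely many discrete series. The Plancherel measure is carried by the discrete series and the unitary principal series. See [Wal, Cor. 7.7.3 and Ch. 13]. The second assertion is used only to remove $K$-finiteness.

## 2. Fixing the $K$-types

Fix a finite set of $K$-types. Let $\varepsilon\in C^\infty(K)$ be the corresponding idempotent, also viewed as a distribution on $G$. Its images $V_\sigma$ in $H^\sigma$ and $V_\pi$ in $\pi$ are finite-dimensional, and all but finitely many are zero. Put
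$$V=\bigoplus_\sigma V_\sigma,\qquad \mathcal E=\bigoplus_\sigma\operatorname{End}V_\sigma .$$
Identifying each $w\sigma$ with the chosen representative of its class, we regard $J(\lambda)$ as an operator on $V$.

Let $\mathcal P$ be the space of entire functions that are $O((1+|\lambda|)^{-j}e^{r|\operatorname{Re}\lambda|})$ for every $j$. Define
$$X=\{\phi\in\mathcal P\otimes\mathcal E:\ J(\lambda)\phi(\lambda)=\phi(-\lambda)J(\lambda)\}\ \oplus\ \bigoplus_\pi\operatorname{End}V_\pi .$$
We write the components of $\phi\in X$ as $\phi(\lambda)$ and $\phi_\pi$. The $\phi_\pi$ are independent coordinates. We embed $\varepsilon PW_r^+\varepsilon$ in $X$ by setting $\phi_\pi=\phi(\pi)$.

For $x$ in $G$, $U(\mathfrak g)$ or $C_r^\infty$, let $\Pi(x)$ be the collection of operators $\Pi_\lambda(x)=\bigoplus_\sigma\varepsilon\pi_{\sigma,\lambda}(x)\varepsilon$ and $\Pi_\pi(x)=\varepsilon\pi(x)\varepsilon$. We shall compare $\varepsilon\mathcal A\varepsilon$ with
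$$\mathcal B=\Pi(C_r^\infty),\qquad \mathcal K=\{\phi\in X:\ \phi(\lambda)J(\lambda)^{-1}\text{ has no poles in }\operatorname{Re}\lambda\ge0\}.$$

A *jet functional* on $X$ is a finite linear combination of entries of the $\phi_\pi$ and of derivatives $\phi^{(j)}(\nu)$, $j\ge 0$. Equivalently, it has the form
$$L(\phi)=\sum_{\nu\in\mathbb C}\operatorname{Res}_{\nu}\operatorname{tr}\big(T(\lambda)\phi(\lambda)\big)+\sum_\pi\operatorname{tr}(T_\pi\phi_\pi),\tag{1}$$
with $T$ rational and $\mathcal E$-valued. Call $L$ a *relation* if it vanishes on $\mathcal B$. These are the Arthur–Campoli relations, with discrete series coordinates added.

For any expression (1), the function $g\mapsto L(\Pi(g))$ is real analytic on the connected group $G$. Hence
$$L\text{ is a relation}\iff L(\Pi(g))=0\ \ \forall g\in G\iff L(\Pi(u))=0\ \ \forall u\in U(\mathfrak g).\tag{2}$$

For $s\ge0$, let $D_s\subset X^*$ consist of the jet functionals involving only points with $|\operatorname{Re}\nu|=s$. Let $D_{-1}$ consist of those involving only the $\phi_\pi$. The sum $D=\bigoplus_s D_s$ is direct, because the $D_s$ with $s\ge0$ belong to disjoint sets of generalized eigenvalues of multiplication by $\lambda^2$.

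In any space graded by real numbers, the *top part* of a nonzero vector is its nonzero component of largest degree.

## 3. The top part of a relation

Realize $w\sigma$ on $E_\sigma$, as in the definition of $J$. Define $Q\in\operatorname{End}V$, mapping each $V_{w\sigma}$ to $V_\sigma$, by
$$\langle Qv,u\rangle=\langle v(w^{-1}),u(1)\rangle .$$

**Lemma 2.** *(a) For a suitable normalization of $dn$, and with the uniformity of (F2),*
$$e^{\rho t}\Pi_\lambda(a_t)=e^{\lambda t}QJ(\lambda)+e^{-\lambda t}J(-\lambda)Q+O(e^{(|\operatorname{Re}\lambda|-1)t}).$$
*(b) If $S$ maps each $V_\sigma$ to $V_{w\sigma}$, and $\operatorname{tr}(k_1Qk_2S)=0$ for all $k_1,k_2\in K$, then $S=0$.*

*Proof.* (a) We identify the coefficients $C_\pm(\lambda)\in\mathcal E$ of (F2) by the usual computation of Harish-Chandra and Langlands. Let $0<\operatorname{Re}\lambda<\rho$. Extend $v$ and $u$ to $G$ with parameters $\lambda$ and $-\bar\lambda$. Writing the inner product as an integral over $\bar N=w^{-1}Nw$ and conjugating the variable by $a_t$ gives
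$$e^{(\rho-\lambda)t}\langle\pi_{\sigma,\lambda}(a_t)v,u\rangle=\int_{\bar N}\langle v(\bar n),u(a_t\bar na_{-t})\rangle\,d\bar n .$$
On $\bar N$, the function $v$ is integrable and $u$ is bounded. So the integral tends to $\langle (J(\lambda)v)(w^{-1}),u(1)\rangle$, and $C_+=QJ$.

Comparing leading terms in $J(\lambda)\Pi_\lambda(a_t)=\Pi_{-\lambda}(a_t)J(\lambda)$ gives $J(\lambda)C_+(\lambda)=C_-(-\lambda)J(\lambda)$. Hence $C_-(-\lambda)=J(\lambda)Q$. Both identities extend meromorphically.

(b) Write $S|_{V_\sigma}=\sum_j\langle\cdot,u_j\rangle v_j$, with kernel $S_\sigma(x,y)=\sum_jv_j(x)u_j(y)^*$. The hypothesis says that $\sum_\sigma\operatorname{tr}S_\sigma(x,y)=0$ for all $x,y\in K$. Replacing $y$ by $ym$ gives $\sum_\sigma\operatorname{tr}(S_\sigma(x,y)\sigma(m))=0$ for all $m\in M$. By Schur orthogonality, each $S_\sigma$ is zero. ∎

**Lemma 3.** *Let $L\neq0$ be a relation, with top part $L_s\in D_s$. Then $s\ge0$, and $L_s(\phi)=0$ for every $\phi\in X$ such that $\phi J^{-1}$ has no poles on the line $\operatorname{Re}\lambda=s$. In particular, $L_s$ annihilates $\mathcal K$.*

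*Proof.* The case $s=-1$ is excluded by (2) and Schur orthogonality for the discrete series. Write $L$ as in (1), with the poles of $T$ in a finite set $P=-P$ contained in $|\operatorname{Re}\lambda|\le s$. Put
$$S(\lambda)=J(\lambda)T(\lambda)-T(-\lambda)J(\lambda).$$

Insert Lemma 2(a) into the identity $e^{(\rho-s)t}L(\Pi(k_1a_tk_2))=0$. Compute the residues on sufficiently small circles, of radius less than $1/2$, that avoid the exceptional set of (F2). The error term then contributes $O(e^{-t/2})$. The discrete series terms lie in $L^2(1,\infty)$, because Haar measure in polar coordinates has density comparable to $e^{2\rho t}$ for $t\ge1$. Substituting $\lambda\mapsto-\lambda$ in the second main term, we obtain
$$\sum_{\nu\in P}\operatorname{Res}_\nu\Big(e^{(\lambda-s)t}\operatorname{tr}\big(k_1Qk_2S(\lambda)\big)\Big)\in L^2(1,\infty).$$

The term at $\nu$ is $e^{(\nu-s)t}$ times a polynomial in $t$. This polynomial is zero exactly when $\operatorname{tr}(k_1Qk_2S)$ is holomorphic at $\nu$. The terms with $\operatorname{Re}\nu<s$ are in $L^2$. A nonzero exponential polynomial with purely imaginary exponents is not in $L^2$. So each term with $\operatorname{Re}\nu=s$ vanishes. By Lemma 2(b), applied to Laurent coefficients, $S$ is holomorphic at those points $\nu$.

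Now take $\phi$ as in the statement and put $\tau=\operatorname{tr}(T\phi)$. Since $J(\lambda)\phi(\lambda)J(\lambda)^{-1}=\phi(-\lambda)$,
$$\operatorname{tr}(\phi J^{-1}S)(\lambda)=\tau(\lambda)-\tau(-\lambda).$$
Sum the residues over the $\nu\in P$ with $\operatorname{Re}\nu=s$. The left side gives $0$. The right side gives $L_s(\phi)$ if $s>0$, and $2L_s(\phi)$ if $s=0$. ∎

## 4. Finitely many relations cut out the Fourier image

Let $\mathcal O$ be the space of entire functions $h$ with $h(\lambda^2)\in\mathcal P$. It is stable under multiplication by polynomials, and under division by a nonzero polynomial when the quotient is entire. It is also translation invariant, since $\min_\pm|\sqrt{z+c}\pm\sqrt z|\le\sqrt{|c|}$.

The next lemma is the Casimir case of Arthur's multiplier theorem. We prove it by the standard wave equation method [CGT].

**Lemma 4.** *For $h\in\mathcal O$ there is $f_h\in C_r^\infty$ with $\pi_{\sigma,\lambda}(f_h)=h(\lambda^2+c_\sigma)\,\varepsilon$ for all $\sigma,\lambda$.*

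*Proof.* Write $h(z)=\int b(t)\cosh(t\sqrt z)\,dt$, with $b$ smooth and supported in $[-r,r]$. Distributions $U$ on $G$ with $U*\varepsilon=U$ are sections of a finite rank vector bundle over $G/K$. On this bundle $\Omega$ is the connection Laplacian plus a term of order zero. Solve
$$\partial_t^2U_t=\Omega U_t,\qquad U_0=\varepsilon,\qquad\partial_tU_t|_{t=0}=0,$$
and put $f_h=\int b(t)U_t\,dt$.

By unit propagation speed, $f_h$ is supported over the ball of radius $r$. All the distributions $\Omega^jf_h=\int b^{(2j)}(t)U_t\,dt$ lie in one Sobolev space, so $f_h$ is smooth. Finally, applying $\pi_{\sigma,\lambda}$ to the wave equation gives $\pi_{\sigma,\lambda}(U_t)=\cosh(t\sqrt{\lambda^2+c_\sigma})\,\varepsilon$. ∎

**Lemma 5.** *$\mathcal B$ is the common kernel in $X$ of finitely many relations.*

*Proof.* Let $z$ act on $\mathcal E$-valued functions by multiplying the $\sigma$-block by $\lambda^2+c_\sigma$. Then $\mathcal E[\lambda]$ is a free $\mathbb C[z]$-module, with basis the matrix units and their multiples by $\lambda$. The set $\{\Pi_\lambda(u):u\in U(\mathfrak g)\}$ is a submodule, since $z\Pi_\lambda(u)=\Pi_\lambda(\Omega u)$. By the Smith normal form, there are a basis $(b_i)$ of $\mathcal E[\lambda]$ and polynomials $d_i$, possibly zero, such that this submodule is generated by the elements
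$$d_i(z)b_i=\Pi_\lambda(u_i),\qquad u_i\in U(\mathfrak g).$$

Split the entries of $\phi\in X$ into even and odd parts, and change to the basis $(b_i)$. This gives a unique expansion
$$\phi(\lambda)=\sum_ih_i(z)b_i,\qquad h_i\in\mathcal O .$$
Each map $\phi\mapsto h_i^{(j)}(z_0)$ is a jet functional involving only the points $\pm\sqrt{z_0-c_\sigma}$.

Suppose that $d_i=0$. By (2), $\phi\mapsto h_i(z_0)$ is then a relation. For almost every $z_0$, none of the lines $\operatorname{Re}\lambda=|\operatorname{Re}\sqrt{z_0-c_\sigma}|$ meets the countable set of poles of $J^{-1}$. For such $z_0$ the relation is zero, since otherwise Lemma 3 would make its top part vanish on all of $X$. Thus $h_i=0$ for every $\phi\in X$.

Now impose the conditions
$$d_i\text{ divides }h_i\quad(\text{for }d_i\ne0),\qquad\quad \phi(\lambda_\pi)\,i_\pi=i_\pi\,\phi_\pi\quad\text{on each }V_\pi .$$
They amount to the vanishing of finitely many jet functionals, which are relations by (2). If $\phi\in X$ satisfies them, put
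$$f=\sum_{d_i\ne0}u_i*f_{h_i/d_i}\in C_r^\infty .$$
Lemma 4 gives $\Pi_\lambda(f)=\phi(\lambda)$. The second condition and the injectivity of $i_\pi$ then give $\Pi_\pi(f)=\phi_\pi$. ∎

## 5. Proof of Theorem 1

We use one observation twice. Dimensions take values in $\mathbb N_0\cup\{\infty\}$.

**(∗)** *Let $U$ be a subspace of a graded vector space. If a graded subspace $U'$ contains the top part of every nonzero element of $U$, then $\dim U\le\dim U'$ and $\operatorname{codim}U\ge\operatorname{codim}U'$.*

Indeed, a graded complement of $U'$ meets $U$ only in $0$.

**Step 1: $\varepsilon\mathcal A\varepsilon=\mathcal B$.** Since $\mathcal A$ is closed and invariant, $\mathcal B\subset\varepsilon\mathcal A\varepsilon\subset\mathcal A$. Let $\mathcal R\subset D$ be the space of relations. By Lemma 3, (∗) applies to $\mathcal R$ and $\bigoplus_s(D_s\cap\mathcal K^\perp)$. Together with Lemma 5, this gives
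$$\operatorname{codim}_X\mathcal B\le\dim\mathcal R\le\operatorname{codim}_X\mathcal K,\qquad\operatorname{codim}_X\mathcal B<\infty.\tag{3}$$

Next grade $X$ by the numbers $|\sigma|$ and $|\pi|$. This is possible, and $\mathcal K$ is a graded subspace, because $|w\sigma|=|\sigma|$. We claim that the top part of any nonzero $\phi\in\varepsilon\mathcal A\varepsilon$ lies in $\mathcal K$.

Let $|\sigma|$ equal the top degree of $\phi$. Take $\operatorname{Re}\nu>0$, $m=m(\sigma,\nu)$ and $v\in V_{w\sigma}$. If $J(\lambda)^{-1}v$ has a pole of order $j$ at $\nu$, then $(\lambda-\nu)^jJ(\lambda)^{-1}v$ is nonzero at $\nu$, and its image under $J$ vanishes to order $j$. So $j\le m$. The germ
$$v_\lambda=(\lambda-\nu)^mJ(\lambda)^{-1}v$$
is therefore holomorphic, and $J(\lambda)v_\lambda=(\lambda-\nu)^mv$. By (V), $\phi(\sigma,\lambda)J(\lambda)^{-1}v$ is holomorphic at $\nu$. There are no poles on $i\mathbb R$ by (F1). This proves the claim.

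Now (∗) and (3) give
$$\operatorname{codim}\mathcal B\le\operatorname{codim}\mathcal K\le\operatorname{codim}\varepsilon\mathcal A\varepsilon\le\operatorname{codim}\mathcal B<\infty .$$
Hence $\varepsilon\mathcal A\varepsilon=\mathcal B$.

**Step 2: $\varepsilon PW_r\varepsilon=\mathcal B$.** By Lemma 5, it suffices to show that each relation $L$ annihilates each $\phi\in\varepsilon PW_r\varepsilon$. We use the double commutant argument of [BSo].

Form a jet module with one summand, of sufficiently high order, for each pair $(\nu,v)$. Here $\nu$ runs over the points involved in $L$ and the $\lambda_\pi$ with $V_\pi\neq0$, and $v$ runs over bases of the $V_\sigma$. Let $x$ be the vector whose $(\nu,v)$-component is the constant jet $v$.

The vector $\phi x$ records the jets of $\phi$ at these points. So there is a continuous linear form $\ell$ with $L(\phi)=\ell(\phi x)$ and $\ell(gx)=L(\Pi(g))=0$ for all $g$. By (D), $\phi x$ lies in the closed span of $Gx$. Hence $L(\phi)=0$.

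**Step 3: $\mathcal A=PW_r$.** Let $\Omega_K\ge0$ be the Casimir element of $K$. Let $\varepsilon_n$ be the idempotent for the $K$-types with $\Omega_K\le n$. It commutes with $U(\mathfrak k)$, and $\|(1-\varepsilon_n)T\|\le n^{-1}\|\Omega_KT\|$, with the same estimate on the right. Thus $\varepsilon_n\phi\varepsilon_n\to\phi$ for every $\phi\in PW_r^+$. By Steps 1 and 2 respectively, $\mathcal A$ and $PW_r$ both equal the closure of $\mathcal F(C_r^\infty)$.

**Step 4: the image is closed.** Let $\|f\|_*$ be the supremum of the operator norms of $f$ in the unitary principal series and the discrete series. By (F3), $\|f*a\|_2\le\|f\|_*\|a\|_2$.

The element $\Delta=\Omega-2\Omega_K$ is elliptic on $G$. For large $k$, a parametrix gives $\delta_1=\Delta^k*a+b$ with $a,b\in C_c(G)$. Therefore
$$\|f*\Delta^j\|_2\le\|f*\Delta^{j+k}\|_*\|a\|_2+\|f*\Delta^j\|_*\|b\|_2\qquad(j\ge0).$$
The right side is bounded by finitely many of the seminorms (G1) and (G2) of $\mathcal Ff$. The left sides define the topology of $C_r^\infty$. So $\mathcal F$ is a topological embedding. Its image is complete, hence closed, hence equal to $PW_r$. ∎

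**Remark on (G2).** Steps 1–3 do not use (G2). If it is omitted from the definitions, we still obtain $\mathcal A=PW_r$, and every $K\times K$-finite element of this space is a Fourier transform.

Full surjectivity then fails, already for $SL(2,\mathbb R)$. Take a nonzero smooth $b\ge0$ supported in $[-r,r]$, and put $p(\lambda)=\int b(t)\cosh(t\lambda)\,dt$. Let $\chi\in C^\infty(K)$ act on the $K$-type $n$ by $e^{-\sqrt{|n|}}$. Then $\phi=p(\lambda)\chi$ satisfies (G1). It satisfies (D), since $p$ acts on each jet module as a polynomial in $\Omega$. On the discrete series embedded at $\lambda=k/2$, it has the eigenvalue $p(k/2)e^{-\sqrt{k+1}}$, which tends to infinity with $k$. For a Fourier transform $\mathcal Ff$, these eigenvalues are bounded by $\|f\|_1$.

## 6. The explicit conditions

In [OP] the criterion is used to make (D) explicit for $SL(2,\mathbb R)^d$ and $SL(2,\mathbb C)$. Here is a direct derivation, which needs no growth condition. For $d>1$, jets are taken in $d$ variables.

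Each intertwining condition below says that $\phi$ preserves certain closed $K$-invariant subspaces, since commuting with an operator means preserving its graph. Such a condition holds exactly when it holds for each component of $\phi$ from a $K$-type $E_m$ to a $K$-type $E_n$.

For these groups, $K$-types occur in $H^\sigma$ at most once. Also, $C^\infty(K)$ acts on $E_m$ and $E_n$ by all matrices. So it suffices to treat a single matrix entry $\varphi(\sigma,\lambda)$, an entire scalar function of $\lambda$. This covers all three "levels" of [OP], which fix zero, one or two $K$-types. We assume $m\equiv n\pmod2$, since otherwise the component is zero.

Matrix entries of elements of $U(\mathfrak g)$ satisfy (D), and (D) is stable under composition. It is also stable under multiplication by entire functions of central elements of $U(\mathfrak g)$, because these act on each jet module as polynomials in those elements. This proves that the explicit forms below imply (D).

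### The groups $SL(2,\mathbb R)^d$

For $d=1$, the ladder operators act on the standard basis by $E^\pm v_j=(\lambda+\frac{1\pm j}2)v_{j\pm2}$; see [Wal, §5.6]. Let $q_{n,m}(\lambda)$ be the product of these coefficients along the direct path from $m$ to $n$. Its zeros are simple. For general $d$, put $q=\prod_iq_{n_i,m_i}(\lambda_i)$.

**Theorem 6** ([OP, Theorems 5–8]). *The following are equivalent.*

1. *$\varphi$ satisfies (D).*
2. *$\varphi$ commutes with the Knapp–Stein operator of each factor and preserves the closed submodules of each principal series.*
3. *$\varphi=h(\lambda_1^2,\dots,\lambda_d^2)\,q$ with $h$ entire.*

*Proof.* Only $2\Rightarrow3$ remains. At a zero of $q$, one ladder step vanishes. Hence some closed submodule contains $E_m$ but not $E_n$, and $\varphi$ vanishes there. So $\varphi/q$ is entire. Each Knapp–Stein operator acts on $K$-types by nonzero meromorphic scalars. Since $\varphi$ and $q$ satisfy the same functional equations, their quotient is even in each variable. ∎

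### The group $SL(2,\mathbb C)$

As in [OP], rescale $\lambda$ so that $\rho=2$, and write $k\in\mathbb Z=\widehat M$. We use the classical formulas for the principal series; see [Na] and [Wal, §5.7].

- The $K$-types of $\pi_{k,\lambda}$ are $E_j$ for $j=|k|,|k|+2,\dots$
- The centre of $U(\mathfrak g)$ acts by the polynomials in $z=\lambda^2+k^2$ and $y=k\lambda$.
- After scaling the embeddings $E_j\to H^k$, the actions $\mathfrak p\otimes E_{j-2}\to E_j$ and $\mathfrak p\otimes E_j\to E_{j-2}$ are fixed nonzero maps multiplied by $\lambda+j$ and $(j^2-k^2)(\lambda-j)$ respectively.
- For $l>|k|$ with $l\equiv k\pmod 2$, the Zelobenko operator $\pi_{-l,-k}\to\pi_{k,l}$ is an injective intertwiner.

Put $p=\min(m,n)$ and $I=\{-p,-p+2,\dots,p\}$, so that $\varphi$ is a function on $I\times\mathbb C$. With $j\equiv m\pmod2$, define
$$q(k,\lambda)=\prod_{m<j\le n}(\lambda+j)\quad(m\le n),\qquad q(k,\lambda)=\prod_{n<j\le m}(j^2-k^2)(\lambda-j)\quad(m>n).$$
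These are the polynomials of [OP], up to the order of the indices $m,n$.

**Theorem 7** ([OP, Theorems 10–14]). *The following are equivalent.*

1. *$\varphi$ satisfies (D).*
2. *$\varphi$ commutes with the Knapp–Stein and Zelobenko operators.*
3. *$\varphi=hq$, where $h$ is entire in $\lambda$, $h(k,\lambda)=h(-k,-\lambda)$, and $h(k,l)=h(l,k)$ for $k,l\in I$.*
4. *$\varphi=q\sum_{i=0}^pg_i(z)y^i$ with $g_i$ entire.*

*The $g_i$ are unique, and they are polynomials if $\varphi$ is polynomial in $\lambda$.*

*Proof.* We already have $4\Rightarrow1\Rightarrow2$.

$2\Rightarrow3$. Both $\varphi$ and $q$ satisfy condition 2. So $h=\varphi/q$ satisfies $h(k,\lambda)=h(-k,-\lambda)$ as a meromorphic function. The possible poles of the two sides have opposite signs, so $h$ is entire. Since $q$ has no zeros on $I\times I$, the Zelobenko condition gives $h(k,l)=h(-l,-k)=h(l,k)$ for $l>|k|$. The other pairs follow by exchanging $k,l$ and using the first symmetry.

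$3\Rightarrow4$. We use Newton interpolation with the polynomials of [OP]:
$$R_0=y,\qquad R_j=y^2-j^2z+j^4=(k^2-j^2)(\lambda^2-j^2)\quad(j>0).$$
Run through the $l\in I$ with $l\ge0$ in increasing order. Suppose that the rows $h(j,\cdot)$ with $|j|<l$ have already been made zero. Put $R=\prod_{j\in I,\,0\le j<l}R_j$, which vanishes on those rows.

The zeros of $R(l,\cdot)$ are simple and are exactly the $j\in I$ with $|j|<l$. At these points $h(l,j)=h(j,l)=0$. So on row $l$ the quotient $h/R$ is entire. Splitting it into even and odd parts gives $h=R\cdot(a(z)+yb(z))$ on that row. For $l=0$ the row is even, and we take $b=0$.

This expression has both symmetries and has degree at most $l$ in $y$. Subtracting it clears the rows $\pm l$ and leaves the earlier rows zero. The process ends with $h=0$, and it preserves polynomials.

Finally, for generic fixed $z$, the variable $y$ takes $p+1$ distinct values on $I\times\mathbb C$. This gives uniqueness. ∎
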